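\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Isom}{Isom}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\H{\mathbb H}
\def\N{\mathbb N}
\def\geo{\partial_{\infty}}

\title[A short proof of the Kapovich--Liu theorem]
{Escaping geodesics and nonconical limit points:\\
a short proof of the Kapovich--Liu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the following theorem of Kapovich and Liu.
A discrete isometry group $\Ga$ of a negatively pinched Hadamard manifold $X$ is
geometrically infinite if and only if $X/\Ga$ contains an escaping sequence of closed
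geodesics, and if and only if $\Ga$ has a continuum of nonconical limit points.
The proof consists of four applications of one inequality for the distance between
a geodesic and an orbit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Geometric finiteness entered the theory of Kleinian groups with the work of Ahlfors
\cite{Ah} on groups with a finite-sided fundamental polyhedron. Beardon and Maskit
\cite{BM} recognized these groups by their limit points, each of which has to be
conical or bounded parabolic. The remaining, geometrically infinite, groups are
described by two theorems, due to Bonahon \cite{Bon} and Bishop \cite{Bi} respectively.

\begin{theorem}
A discrete torsion-free group $\Ga<\Isom(\H^3)$ is geometrically infinite exactly
when $\H^3/\Ga$ contains closed geodesics arbitrarily far from a given point.
\end{theorem}

\begin{theorem}
A geometrically infinite discrete group $\Ga<\Isom(\H^3)$ has a continuum of
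nonconical limit points.
\end{theorem}

Now let $X$ be a Hadamard manifold with sectional curvatures in $[-\kappa^2,-1]$.
Let $\Ga<\Isom(X)$ be a discrete group, possibly with torsion, let $\La\subset\geo X$
be its limit set, and put $M=X/\Ga$. A point $\xi\in\La$ is \emph{nonconical} if the
geodesic rays asymptotic to $\xi$ project to proper rays in $M$, and \emph{conical}
otherwise. A fixed point $\xi$ of a parabolic element of $\Ga$ is \emph{bounded} if its
stabilizer $\Ga_\xi$ acts cocompactly on $\La\setminus\{\xi\}$. The group $\Ga$ is
\emph{geometrically finite} if each limit point is conical or a bounded parabolic
fixed point, and \emph{geometrically infinite} otherwise. Bowditch \cite{Bow} showed
that this agrees with the other usual definitions.

Kapovich and Liu \cite{KL} carried both theorems over to this setting. Our purpose is
to give a short proof of their main theorem, and with it of its corollary.

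\begin{theorem}\label{thm:main}
For every discrete group $\Ga<\Isom(X)$ the following conditions are equivalent:
\begin{enumerate}
\item $\Ga$ is geometrically infinite.
\item Some sequence of closed geodesics in $M$ escapes every compact subset of $M$.
\item The nonconical limit points of $\Ga$ form a set of the cardinality of the continuum.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
A discrete group $\Ga<\Isom(X)$ is geometrically finite exactly when all its nonconical
limit points are parabolic fixed points.
\end{corollary}

The proof in \cite{KL} rests on the thick-thin decomposition, on piecewise geodesic
quasigeodesics, and on the existence of loxodromic words of bounded length, for which
it appeals in part to \cite{BF}. Two later proofs, which apply in greater generality,
are the closest to ours. C.~Yang and W.~Yang \cite{YY} treat proper Gromov hyperbolic
spaces and avoid the Margulis lemma. C.~Yang \cite{Y} treats convergence groups, using
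Gerasimov's theory of entourages \cite{Ge} and a complete invariant metric on the
limit set.

\medskip
Here is an outline of our proof. Fix $o\in X$, and call the distance from a geodesic
to the orbit $\Ga o$ its \emph{depth}. We pass through one more condition:
\begin{enumerate}
\item[(4)] \emph{There is a nonconical limit point $\xi$ such that the geodesics joining
$\xi$ to the other points of $\Ga\xi$ have unbounded depths.}
\end{enumerate}
This condition appears, in negated form, in \cite[Proposition 3.2]{YY} and, in terms of the
invariant metric, in \cite[Corollary 1.4]{Y}. The idea of multiplying just two elements to
obtain a loxodromic one is also due to \cite{YY}. We use no result of these papers or of
\cite{KL}. Our contribution is that each implication involving (4) follows in a few lines
from one consequence of the thinness of triangles, Lemma \ref{lem:chain}.

For (1)$\Rightarrow$(4) we take a finite net in the set of points at which rays to $\xi$
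leave a neighborhood of $\Ga o$ for the last time. This net does the work of the horoballs
of \cite{YY} and of the entourage horospheres of \cite{Ge,Y}.

The main saving is in (4)$\Rightarrow$(2). To compare the axis of an element $k$ with the
geodesic from $\xi$ to $k\xi$, the proof in \cite{YY} estimates projections when the
translation length of $k$ is large, and uses a finiteness statement for conjugacy classes
when it is small. The proof in \cite{Y} develops two notions of translation length. We
observe instead that the axes of our products converge to a geodesic which is already known
to be deep. The depth of a whole period is then read off from a chain of five geodesics,
and translation lengths play no role.

For (2)$\Rightarrow$(4) we use a ray in a Dirichlet domain, so no decomposition into a
compact part and cusps is needed. For (4)$\Rightarrow$(3) we write down a continuum of
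nonconical points as infinite products applied to $\xi$. This is an explicit form of the
completeness argument of \cite{Y}, and it needs neither the auxiliary metric of that paper
nor the quasigeodesics of \cite{Bi,KL,YY}.

\medskip
{\bf Organization of the paper.} Sections \ref{sec:notation} and \ref{sec:review} contain
notation and standard facts. Section \ref{sec:parabolic} proves (1)$\Rightarrow$(4), and
Section \ref{sec:escaping} proves (4)$\Leftrightarrow$(2). In Section \ref{sec:continuum} we
prove (4)$\Rightarrow$(3) and deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Notation}\label{sec:notation}

We write $\bar X=X\cup\geo X$. For $x,y\in\bar X$, the segment, ray or line in $X$ joining
$x$ to $y$ is denoted by $xy$; it is empty if $x=y\in\geo X$. Put
$$
f(x)=d(x,\Ga o)\quad (x\in X),\qquad\qquad
D(x,y)=\inf_{xy}f\quad (x,y\in\bar X),
$$
with $\inf\emptyset=\infty$. Thus $D(x,y)$ is the depth of $xy$. It is symmetric and
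$\Ga$-invariant, and $D(x,y)\le d(o,xy)$.

The function $f$ is $1$-Lipschitz and descends to a proper function on $M$. Hence
$\xi\in\La$ is nonconical if and only if $f\to\infty$ along one, equivalently every, ray
asymptotic to $\xi$. A \emph{closed geodesic} in $M$ is the projection of the axis of a
loxodromic element of $\Ga$. So condition (2) says that there are axes of arbitrarily large
depth. Condition (4) says that, for some nonconical $\xi\in\La$, the finite numbers
$D(\xi,g\xi)$, $g\in\Ga\setminus\Ga_\xi$, are unbounded.

\section{Review of negatively pinched Hadamard manifolds}\label{sec:review}

We use the following standard facts; see \cite{Bow,BH} for (a) and (b), and \cite{Tu} for (c).

\begin{itemize}
\item[(a)] For $x,y,z\in\bar X$, every point of $xz$ is within distance $1$ of $xy\cup yz$.

\item[(b)] If $x_n\to x$ and $y_n\to y\ne x$ in $\bar X$, then the geodesics $x_ny_n$ converge
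to $xy$. If $x_n\to\xi\in\geo X$, then $y_n\to\xi$ if and only if $d(o,x_ny_n)\to\infty$.

\item[(c)] If $g_n\in\Ga$, $g_no\to\alpha\in\geo X$ and $g_n^{-1}o\to\beta\in\geo X$, then
$g_n\to\alpha$ uniformly on compact subsets of $\bar X\setminus\{\beta\}$.

\item[(d)] A discrete group whose limit set is a single point contains a parabolic element
fixing that point \cite[Proposition 4.2]{Bow}.
\end{itemize}

Fact (d) only reconciles two customary definitions of a parabolic fixed point. It is the one
place where the lower curvature bound enters.

By a \emph{chain} we mean a sequence $x_0,\dots,x_m$ in $\bar X$, $m\ge1$. Its \emph{links}
are the geodesics $x_{i-1}x_i$.

\begin{lemma}\label{lem:chain}
Every chain satisfies
$$
D(x_0,x_m)\ \ge\ \min_{1\le i\le m}\big(D(x_{i-1},x_i)-i\big).
$$
In particular, if all $m$ links have depth at least $R$, then $D(x_0,x_m)\ge R-m$.
\end{lemma}

\begin{proof}
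By (a), $D(x_0,x_m)\ge\min\{D(x_0,x_1),D(x_1,x_m)\}-1$. Now use induction on $m$.
\end{proof}

The next two lemmas are well known; for the second one compare \cite[Lemma 2C]{Tu}.

\begin{lemma}\label{lem:nonconical}
If $\xi\in\La$ is nonconical, the elements $g_n\in\Ga$ are distinct and $g_n\xi\to\xi$, then
$g_no\to\xi$.
\end{lemma}

\begin{proof}
Since $f\to\infty$ along $o\xi$, only finitely many $g\in\Ga$ move $o$ into a given metric
neighborhood of this ray. Hence $d(o,g_n(o\xi))=d(g_n^{-1}o,o\xi)\to\infty$. The ray
$g_n(o\xi)$ joins $g_no$ to $g_n\xi$, so (b) applies.
\end{proof}

\begin{lemma}\label{lem:lox}
If $k_n\in\Ga$, $k_no\to\alpha$ and $k_n^{-1}o\to\beta$, where $\alpha,\beta\in\geo X$ are
distinct, then $k_n$ is loxodromic for large $n$, and its axis converges to $\alpha\beta$.
\end{lemma}

\begin{proof}
Let $U,V\subset\bar X\setminus\{o\}$ be disjoint closed neighborhoods of $\alpha,\beta$. By
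(c), for large $n$ the element $k_n$ maps $U\cup\{o\}$ into $U$, and $k_n^{-1}$ maps
$V\cup\{o\}$ into $V$. Thus $k_n^jo\in U$ and $k_n^{-j}o\in V$ for all $j\ge1$. An elliptic
element of $\Ga$ has finite order, and for a parabolic element these two sequences have a
common limit. So $k_n$ is loxodromic, with one fixed point in $U$ and the other in $V$. As
$U,V$ can be taken arbitrarily small, (b) finishes the proof.
\end{proof}

\section{Bounded parabolic fixed points}\label{sec:parabolic}

The following proposition gives the implication (1)$\Rightarrow$(4).

\begin{proposition}\label{prop:parabolic}
Let $\xi\in\La$ be nonconical. If the numbers $D(\xi,g\xi)$, $g\in\Ga\setminus\Ga_\xi$, are
bounded, then $\xi$ is a bounded parabolic fixed point.
\end{proposition}

\begin{proof}
Put $P=\Ga_\xi$, and choose $R>0$ with $D(\xi,g\xi)<R-4$ for all $g\in\Ga\setminus P$. Let
$$
E=\{y\in X: f(y)=D(y,\xi)=R\}.
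$$
Every ray from a point of $\Ga o$ to $\xi$ meets $E$, namely at its last point where $f=R$.

The projection of $E$ to $M$ is relatively compact. So there is a finite set $F\subset E$
such that every $y\in E$ satisfies $d(y,gz)\le1$ for some $z\in F$ and $g\in\Ga$. The three
links of the chain
$$
\xi,\quad y,\quad gz,\quad g\xi
$$
have depth at least $R-1$. By Lemma \ref{lem:chain}, $D(\xi,g\xi)\ge R-4$, which forces
$g\in P$. Hence $E\subset PB$, where $B$ is the closed $1$-neighborhood of $F$. It follows that
$$
\Ga o\subset PS,\qquad\text{where}\quad S=\{x\in\bar X: x\xi\cap B\ne\emptyset\}.
$$
By (b), $S$ is a compact subset of $\bar X\setminus\{\xi\}$.

Every $\lambda\in\La$ is therefore a limit of points $p_ns_n$ with $p_n\in P$ and $s_n\in S$.
After passing to a subsequence, the $p_n$ are either all equal or all distinct. In the first
case $\lambda\in PS$. In the second case $p_n^{\pm1}o\to\xi$ by Lemma \ref{lem:nonconical},
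and so $\lambda=\xi$ by (c). Thus $\La\setminus\{\xi\}=P(S\cap\La)$, and $P$ acts cocompactly
on this set.

For $\lambda=\xi$ only the second case can occur, so $P$ is infinite. By Lemma
\ref{lem:nonconical} its limit set is $\{\xi\}$, and by (d) $\xi$ is a parabolic fixed point.
\end{proof}

\section{Escaping sequences of closed geodesics}\label{sec:escaping}

\begin{proposition}\label{prop:closing}
Condition {\rm(4)} implies condition {\rm(2)}.
\end{proposition}

\begin{proof}
Take $\xi$ as in (4) and distinct elements $g_n\in\Ga\setminus\Ga_\xi$ such that
$$
D(\xi,g_n^{-1}\xi)=D(\xi,g_n\xi)\to\infty .
$$
Then $g_n^{\pm1}\xi\to\xi$ by (b), and $g_n^{\pm1}o\to\xi$ by Lemma \ref{lem:nonconical}.

Given $R$, fix $g\in\Ga\setminus\Ga_\xi$ with $D(\xi,g\xi)\ge R$, and fix a point $q$ on the
line from $\xi$ to $g\xi$. The products $k_n=gg_n$ satisfy $k_no\to g\xi$ and
$k_n^{-1}o=g_n^{-1}(g^{-1}o)\to\xi$. By Lemma \ref{lem:lox} we can choose $n$ so large that
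$k=k_n$ is loxodromic, its axis contains a point $a$ with $d(a,q)\le1$, and
$D(\xi,g_n\xi)\ge R$. Consider the chain
$$
a,\quad q,\quad g\xi,\quad k\xi,\quad kq,\quad ka .
$$
Its first and last links have depth at least $f(q)-1\ge R-1$. The other three have depths
$D(q,g\xi)$, $D(\xi,g_n\xi)$ and $D(\xi,q)$, each of which is at least $R$. By Lemma
\ref{lem:chain}, $D(a,ka)\ge R-6$. The $\langle k\rangle$-translates of the segment from $a$
to $ka$ cover the axis of $k$, so this axis has depth at least $R-6$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
Condition {\rm(2)} implies condition {\rm(4)}.
\end{proposition}

\begin{proof}
Let $k_n\in\Ga$ be loxodromic elements whose axes $A_n$ have depths tending to infinity, and
pick $a_n\in A_n$. After conjugating $k_n$ and translating $a_n$ accordingly, we may assume
that $o$ is a point of $\Ga o$ nearest to $a_n$. Then $f=d(o,\cdot)$ on the segment $oa_n$.
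Pass to a subsequence so that $a_n\to\xi\in\geo X$. In the limit, $f=d(o,\cdot)$ on the ray
$o\xi$.

The endpoints of $A_n$ lie in $\La$, and they converge to $\xi$ by (b), since
$d(o,A_n)\to\infty$. Hence $\xi$ is a nonconical limit point. It is not an endpoint of $A_n$,
because $f$ is periodic on $A_n$; so $k_n\xi\ne\xi$.

By (a), the ray $a_n\xi$ lies within distance $1$ of $oa_n\cup o\xi$, and therefore
$f\ge d(o,\cdot)-2$ on it. By (b), $D(a_n,\xi)\ge d(o,a_n\xi)-2\to\infty$. Thus the depths of
all three links of the chain
$$
\xi,\quad a_n,\quad k_na_n,\quad k_n\xi
$$
tend to infinity, and $D(\xi,k_n\xi)\to\infty$ by Lemma \ref{lem:chain}.
\end{proof}

\section{Continuum of nonconical limit points}\label{sec:continuum}

\begin{proposition}\label{prop:continuum}
Condition {\rm(4)} implies condition {\rm(3)}.
\end{proposition}

\begin{proof}
Take $\xi$ as in (4), and choose $g_1,g_2,\ldots\in\Ga\setminus\Ga_\xi$ so that the numbers
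$r_n=D(\xi,g_n\xi)$ satisfy $r_{n+1}\ge r_n+4$. For $\tau\in\{0,1\}^{\N}$ put
$$
\xi^\tau_n=g_1^{\tau_1}g_2^{\tau_2}\cdots g_n^{\tau_n}\,\xi ,
$$
and let $\xi^\tau\in\La$ be a subsequential limit of $(\xi^\tau_n)$. By invariance of depth,
$D(\xi^\tau_n,\xi^\tau_{n+1})\ge r_{n+1}$. Lemma \ref{lem:chain} gives
$$
D(\xi^\tau_n,\xi^\tau_{n+m})\ \ge\ \min_{1\le i\le m}(r_{n+i}-i)\ =\ r_{n+1}-1 .
$$
Passing to the limit by (b), we obtain
\begin{equation}\label{eq:tail}
D(\xi^\tau_n,\xi^\tau)\ge r_{n+1}-1 .
\end{equation}

\emph{The point $\xi^\tau$ is nonconical.} By (a), the ray $o\xi^\tau$ lies within distance
$1$ of $o\xi^\tau_n\cup\xi^\tau_n\xi^\tau$. Since $\xi^\tau_n\in\Ga\xi$, we have $f\to\infty$
along $o\xi^\tau_n$. So \eqref{eq:tail} shows that $\liminf f\ge r_{n+1}-2$ along $o\xi^\tau$,
and this holds for every $n$.

\emph{The points $\xi^\tau$ are distinct.} If $\tau$ and $\sigma$ first differ in the $n$-th
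place, then $D(\xi^\tau_n,\xi^\sigma_n)=D(\xi,g_n\xi)=r_n$. If $\xi^\tau=\xi^\sigma$, then
\eqref{eq:tail} and Lemma \ref{lem:chain}, applied to the chain
$\xi^\tau_n,\xi^\tau,\xi^\sigma_n$, give $r_n\ge r_{n+1}-3$. This contradicts the choice of
the $g_n$.

We have embedded $\{0,1\}^{\N}$ in the set of nonconical limit points. This set lies in the
sphere $\geo X$, so its cardinality is exactly that of the continuum.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:main}:} If $\Ga$ is geometrically infinite, it has a nonconical
limit point which is not a bounded parabolic fixed point, and (4) holds by Proposition
\ref{prop:parabolic}. Propositions \ref{prop:closing}, \ref{prop:dirichlet} and
\ref{prop:continuum} give (4)$\Leftrightarrow$(2) and (4)$\Rightarrow$(3). Finally, the
countable group $\Ga$ has only countably many parabolic fixed points, so (3)$\Rightarrow$(1).
\qed

\medskip
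\noindent
{\bf Proof of Corollary \ref{cor:main}:} One direction is part of the definition. Conversely,
if all nonconical limit points are parabolic fixed points, then they form a countable set, and
$\Ga$ is geometrically finite by Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, \emph{Fundamental polyhedrons and limit point sets of Kleinian
groups}, Proc. Nat. Acad. Sci. U.S.A. {\bf 55} (1966), 251--254.

\bibitem{BM} A.~F. Beardon and B. Maskit, \emph{Limit points of Kleinian groups and finite
sided fundamental polyhedra}, Acta Math. {\bf 132} (1974), 1--12.

\bibitem{Bi} C.~J. Bishop, \emph{On a theorem of Beardon and Maskit}, Ann. Acad. Sci. Fenn.
Math. {\bf 21} (1996), 383--388.

\bibitem{Bon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of
Math. (2) {\bf 124} (1986), 71--158.

\bibitem{Bow} B.~H. Bowditch, \emph{Geometrical finiteness with variable negative curvature},
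Duke Math. J. {\bf 77} (1995), 229--274.

\bibitem{BF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries
of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier {\bf 71} (2021),
317--391.

\bibitem{BH} M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. {\bf 319}, Springer, 1999.

\bibitem{Ge} V. Gerasimov, \emph{Expansive convergence groups are relatively hyperbolic},
Geom. Funct. Anal. {\bf 19} (2009), 137--169.

\bibitem{KL} M. Kapovich and B. Liu, \emph{Geometric finiteness in negatively pinched Hadamard
manifolds}, Ann. Acad. Sci. Fenn. Math. {\bf 44} (2019), 841--875; arXiv:1801.08239.

\bibitem{Tu} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New
Zealand J. Math. {\bf 23} (1994), 157--187.

\bibitem{Y} C. Yang, \emph{Topological characterizations of geometrically infinite convergence
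group actions and orbit uniform metrics}, preprint, 2026, arXiv:2608.05311.

\bibitem{YY} C. Yang and W. Yang, \emph{Two characterizations of geometrically infinite actions
on Gromov hyperbolic spaces}, preprint, 2026, arXiv:2602.19529.

\end{thebibliography}

\end{document}
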